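\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title{The neighborhood complex of a random graph, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of the neighborhood complex $\N[G]$ are the sets of vertices of $G$ that have a common neighbor. Kahle's theorem on $\N[G(n,1/2)]$ asserts that its homology is confined to $O(\log n)$ dimensions, that its connectivity is at least about $1/2$ of the clique number, and that its connectivity is at most about $2/3$ of the clique number.

We give a short elementary proof of the first two assertions, in their general form for $G(n,p)$. The third cannot be proved, because it is false. We show that the connectivity is almost always $(2+o(1))\log_2 n$, and so is asymptotic to the clique number.
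\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz's 1978 solution of the Kneser conjecture \cite{Lovasz} rests on a simplicial complex attached to a finite simple graph $H$. For $S\subseteq V(H)$, let $\Gamma(S)$ be the set of vertices adjacent to every member of $S$. The \emph{neighborhood complex} $\N[H]$ consists of the sets $S$ with $\Gamma(S)\ne\emptyset$. We do not distinguish a complex from its geometric realization. Its \emph{connectivity} is the largest $k$ for which it is $k$-connected.

\begin{theorem}[Lov\'asz]\label{lovasz}
A graph with a $k$-connected neighborhood complex has chromatic number at least $k+3$.
\end{theorem}

Kahle \cite{Kahle} tested this bound on the random graph $G(n,p)$, in which each pair of vertices is an edge independently with probability $p$. An event holds \emph{almost always (a.a.)} if its probability tends to $1$ as $n\to\infty$. For $p=1/2$ the clique number is a.a.\ $(2+o(1))\log_2 n$ \cite{Bollobas}, and Kahle's main result says that a.a.
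\begin{itemize}
\item[(A)] the connectivity of $\N[G(n,1/2)]$ is at least $(1-\epsilon)\log_2 n$;
\item[(B)] there is no homology in dimensions $(4+\epsilon)\log_2 n$ and higher;
\item[(C)] the connectivity is at most $(4/3+\epsilon)\log_2 n$.
\end{itemize}

Assertion (A) is a union bound, and we keep Kahle's argument. The topological work is in (B). It is done in \cite{Kahle} by passing to the barycentric subdivision, applying the homotopy theorem for poset maps to the closure operator $\Gamma^2$, and bounding the lengths of chains of closed sets. The same chain bound appears earlier in work of Csorba, Lange, Schurr and Wassmer \cite{CLSW}. We replace these three steps by one induction on vertices. It quotes no theorem, and it gives slightly more: $\N[H]$ collapses onto one of its own subcomplexes.

Assertion (C) is false, so the theorem has no proof as stated. We give a five-vertex counterexample to the criterion from which (C) was derived, repair the criterion, and prove that the correct constant is $2$. This correction takes up most of the article. The proof of (A) and (B) is independent of it and comes first.

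The correction uses a method of Hoffman, Kahle and Paquette \cite{HKP}: add random faces until a homology group has been used up, and control torsion by a determinant bound. The closest argument we know is Mehta's, for random clique complexes \cite{Mehta}. It also uses that adding a vertex with a sufficiently acyclic link is surjective on homology, and it tracks the logarithm of the order of a homology group. The additional point here is that each new vertex destroys a definite \emph{fraction} of the remaining homology.

\section{Statement of results}

Throughout, $G=G(n,p)$. The probability $p$ and all integer parameters may depend on $n$ unless they are called fixed, and $\epsilon>0$ is always fixed. Homology is reduced, with integer coefficients. A complex is \emph{$d$-acyclic} if $\rH_i=0$ for all $i\le d$.

The first five statements are the correct results of \cite{Kahle}, under the same numbers. Lemma \ref{collapse} and Corollary \ref{window} are slightly strengthened.

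\begin{theorem}\label{lower}
Suppose $\binom ni(1-p^i)^{n-i}\to0$. Then a.a.\ $\N[G]$ is $(i-2)$-connected.
\end{theorem}

\begin{theorem}\label{upper}
Suppose $\binom nj\binom nk p^{jk}\to0$. Then a.a.\ some subcomplex of dimension at most $j+k-3$ is a strong deformation retract of $\N[G]$.
\end{theorem}

\begin{lemma}\label{collapse}
Let $a,b\ge1$. If $H$ has no $K_{a,b}$ subgraph, then $\N[H]$ collapses onto a subcomplex of dimension at most $a+b-3$.
\end{lemma}

\begin{corollary}\label{window}
For $p=1/2$, a.a.\ $\N[G]$ is $\lfloor(1-\epsilon)\log_2n\rfloor$-connected and $\rH_l(\N[G])=0$ for all $l\ge4\log_2n$.
\end{corollary}

\begin{corollary}\label{sparsewindow}
Fix $l\ge0$ and $\alpha\le0$, and put $p=n^\alpha$, $j=\lfloor l/2\rfloor+1$ and $k=\lceil l/2\rceil+1$. If $\alpha>-\frac1{l+2}$ or $\alpha<-\frac{l+2}{jk}$, then a.a.\ $\rH_l(\N[G])=0$.
\end{corollary}

Assertion (C) was deduced from \cite[Theorem 2.7]{Kahle}. That theorem claims that a maximal clique $\{u_1,\dots,u_m\}$ of $H$ yields a retraction of $\N[H]$ onto $\mathbb S^{m-2}$, unless there are $m$ further vertices $v_1,\dots,v_m$ with $u_i$ adjacent to $v_j$ for all $i\ne j$. Its proof overlooks the possibility that $v_i=u_i$.

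\begin{example}\label{counter}
Form $H$ from the complete graph on $\{1,2,3,4\}$ by joining a new vertex $5$ to $1$ and $2$. The clique $\{1,2,5\}$ is maximal and there are only two other vertices, so the claimed theorem gives a retraction onto a circle. But the facets of $\N[H]$ are $2345$, $1345$, $124$ and $123$. The link of $5$ is a cone, and deleting $5$ leaves the boundary of a tetrahedron. Hence $\N[H]\simeq\mathbb S^2$, and there is no such retraction.
\end{example}

The repair is to ask for a maximal complete bipartite subgraph in place of a maximal clique.

\begin{theorem}\label{retract}
Let $u_1,\dots,u_m,v_1,\dots,v_m$ be vertices of $H$ such that $u_i$ is adjacent to $v_j$ exactly when $i\ne j$. (We allow $v_i=u_i$.) Let $0<h<m$, $A=\{u_1,\dots,u_h\}$ and $B=\{v_{h+1},\dots,v_m\}$. If $\Gamma(A)=B$ and $\Gamma(B)=A$, then $\N[H]$ retracts onto a sphere $\mathbb S^{m-2}$.
\end{theorem}

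No repair can save (C), because homology vanishes about twice as far as Theorem \ref{lower} shows.

\begin{theorem}\label{double}
Suppose $p$ is bounded away from $1$, and $r\ge1$ is an integer with $np^r\ge n^\epsilon$. Then a.a.\ $\N[G]$ is $(2r-2-\lfloor\epsilon r\rfloor)$-acyclic.
\end{theorem}

\begin{corollary}\label{sharp}
For $p=1/2$, the connectivity of $\N[G]$ a.a.\ lies between $(2-\epsilon)\log_2n$ and $2\log_2n$.
\end{corollary}

\begin{corollary}\label{sparsesharp}
Fix an even $k\ge0$ and $\alpha<0$, and let $p=n^\alpha$. If $\alpha>-\frac2{k+2}$ then a.a.\ $\rH_k(\N[G])=0$. If $-\frac2{k+1}<\alpha<-\frac2{k+2}$ then a.a.\ $\rH_k(\N[G])\ne0$.
\end{corollary}

Corollary \ref{sharp} refutes (C) and \cite[Corollary 2.8]{Kahle}. The case $k=2$ of Corollary \ref{sparsesharp} refutes \cite[Corollary 2.9]{Kahle}, which claims nonvanishing for $-\frac2{k+1}<\alpha<-\frac4{3(k+1)}$. It also refutes the extension of that range up to $-\frac1{k+1}$, which Shukla and Yogeshwaran \cite{SY} derived from the same argument.

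\section{Proofs}

For vertex sets $X$ and $Y$ of a graph, not necessarily disjoint, put
\[
N(X,Y)=\{\sigma\subseteq X:\ \Gamma(\sigma)\cap Y\ne\emptyset\}.
\]
This is Dowker's complex of the adjacency relation \cite{Dowker}, and the neighborhood complex is $N(V,V)$, where $V$ is the whole vertex set. The empty set counts as a face of dimension $-1$. If $Y=\emptyset$ the complex is \emph{void}: it has no faces and no homology. We write $X+x$ and $X-x$ for adding and removing an element. The family is closed under deletions and links, since for $x\in X$
\begin{equation}\label{link}
\text{the deletion of $x$ is }N(X-x,Y),\qquad\text{and its link is }N(X-x,Y\cap\Gamma(x)).
\end{equation}

We begin by collapsing the neighborhood complex of a $K_{a,b}$-free graph. Assembling a collapse from a link and a deletion is a standard device; see \cite{KSS}.

\begin{proof}[Proof of Lemma \ref{collapse}]
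An elementary collapse removes faces $\sigma\subsetneq\tau$, where $\tau$ is the only face properly containing $\sigma$. Call a complex \emph{$d$-reducible} if all its faces of dimension greater than $d$ can be removed by elementary collapses with $\dim\sigma\ge d$. (For $d<0$ we allow $\sigma=\emptyset$.) We show by induction on $|X|$ that, for $a\ge0$ and $b\ge1$,
\begin{quote}
if no $a$ vertices of $X$ have $b$ common neighbors in $Y$, then $N(X,Y)$ is $d$-reducible for $d=a+b-3$.
\end{quote}
For $a=0$ the hypothesis reads $|Y|<b$. We may assume $Y\ne\emptyset$. Then $d\ge-1$, which settles the case $X=\emptyset$. Otherwise pick $x\in X$.

If $Y\subseteq\Gamma(x)$, the complex is a cone with apex $x$. Remove the pairs $(\sigma,\sigma+x)$ with $x\notin\sigma$ and $\dim\sigma\ge d$, largest first.

If $Y\not\subseteq\Gamma(x)$, then by \eqref{link} the link of $x$ satisfies the hypothesis for $(a-1,b)$ when $a\ge1$, and for $(0,b-1)$ when $a=0$. So it is $(d-1)$-reducible. Perform its collapses with $x$ added to every face. The remaining faces through $x$ have dimension at most $d$, so they properly contain no face of dimension $d$ or more. They therefore do not obstruct the collapses of the deletion, which is $d$-reducible by induction. This completes the induction.

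Now take $X=Y=V(H)$. If $a+b\ge3$, only nonempty faces are removed. If $a=b=1$, then $H$ has no edges and there is nothing to prove.
\end{proof}

The two theorems of Kahle, and with them (A) and (B), now follow from his union bounds.

\begin{proof}[Proof of Theorems \ref{lower} and \ref{upper}]
The expected number of $i$-sets without a common neighbor is $\binom ni(1-p^i)^{n-i}$. If there are none, $\N[G]$ has the same $(i-1)$-skeleton as a simplex, so it is $(i-2)$-connected.

The expected number of $K_{j,k}$ subgraphs is at most $\binom nj\binom nkp^{jk}$. If there are none, Lemma \ref{collapse} applies, and a collapse is a strong deformation retraction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{window} and \ref{sparsewindow}]
We have $\binom ni(1-p^i)^{n-i}\le\exp(i\log n-(n-i)p^i)$. This tends to $0$ for $p=1/2$ and $i=\lfloor(1-\epsilon)\log_2n\rfloor+2$, and also for $p=n^\alpha$ and $i=l+2$ when $\alpha>-1/(l+2)$.

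For $p=1/2$ and $j=k=\lceil2\log_2n\rceil$ we have $\binom nj^22^{-j^2}\le1/j!^2\to0$ and $2j-3<4\log_2n$. In Corollary \ref{sparsewindow} we have $\binom nj\binom nkp^{jk}\le n^{l+2+\alpha jk}$ and $j+k-3=l-1$.
\end{proof}

The rest of this section corrects (C). As in \cite{Kahle}, the retraction onto a sphere comes from a map on vertices.

\begin{proof}[Proof of Theorem \ref{retract}]
Let $U=\{u_1,\dots,u_m\}$. Each $U-u_i$ has the common neighbor $v_i$, so the proper subsets of $U$ form a sphere $\mathbb S^{m-2}$ in $\N[H]$. Let $f$ fix the vertices of $A$. Any other vertex $x$ lies outside $\Gamma(B)$, so we can choose $j>h$ with $x$ not adjacent to $v_j$ and put $f(x)=u_j$. Then $f$ fixes $U$ pointwise.

Suppose $f$ maps a face $\sigma$ onto $U$. Then $A\subseteq\sigma$, so a common neighbor of $\sigma$ must be some $v_j\in B$. But $\sigma$ contains a vertex sent to $u_j$, and that vertex is not adjacent to $v_j$. So no face maps onto $U$, and $f$ is a simplicial retraction onto the sphere.
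\end{proof}

Next we prepare for Theorem \ref{double} with three lemmas. The counterpart of \eqref{link} for the second argument is that, for $y\in Y$,
\begin{equation}\label{glue}
\begin{gathered}
N(X,Y)\text{ is the union of }N(X,Y-y)\text{ and the simplex on }X\cap\Gamma(y),\\
\text{and these intersect in }N(X\cap\Gamma(y),Y-y).
\end{gathered}
\end{equation}
The second half of the first lemma is a case of the nerve theorem \cite{Bjorner}.

\begin{lemma}\label{nerve}
Let $X\ne\emptyset$ and $t\ge0$. Suppose that every set of at most $t$ vertices of $X$ has a common neighbor in $Y$, or that every set of at most $t$ vertices of $Y$ has a common neighbor in $X$. Then $N(X,Y)$ is $(t-2)$-acyclic.
\end{lemma}

\begin{proof}
In the first case the $(t-1)$-skeleton is that of a simplex. In the second, use induction on $|Y|$; the cases $t=0$ and $Y=\emptyset$ are trivial. In \eqref{glue} the simplex has a vertex, $N(X,Y-y)$ is $(t-2)$-acyclic, and the intersection satisfies the hypothesis for $t-1$. Apply the Mayer--Vietoris sequence.
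\end{proof}

The next lemma moves cycles almost entirely into a prescribed set of vertices.

\begin{lemma}\label{generate}
Let $K$ be a complex, $W$ a set of vertices, and $j,k\ge0$. For $J$ disjoint from $W$ put $K_J=\{\sigma\subseteq W: J\cup\sigma\in K\}$. Suppose that
\[
\rH_{k-1-|J|}(K_J)=0\ \text{ for all }J,\qquad \rH_{k-|J|}(K_J)=0\ \text{ whenever }|J|>j.
\]
Then $\rH_k(K)$ is generated by cycles that each use at most $j$ vertices outside $W$.
\end{lemma}

\begin{proof}
Orient each $J$. Every chain of $K$ is uniquely a sum of joins $\sum_JJ*c_J$, with $c_J$ a chain of $K_J$, and
\[
\partial(J*c)=(\partial J)*c+(-1)^{|J|}J*\partial c.
\]
Say that $J$ \emph{occurs} if $c_J\ne0$. If $J$ is a largest set occurring in a cycle, then $\partial c_J=0$. If moreover $c_J=\partial e$ in $K_J$, then adding $\pm\partial(J*e)$ removes the term of $J$ and otherwise changes only terms of proper subsets of $J$.

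For $(k-1)$-cycles this move is always available. Repeating it shows that a $(k-1)$-cycle in which only proper subsets of a given set occur bounds a chain with the same property.

Now let $J$ be a largest set occurring in a $k$-cycle. If $|J|>j$, remove its term by the move above. If $|J|\le j$, the $(k-1)$-cycle $\partial(J*c_J)=(\partial J)*c_J$ bounds a chain $e$ in which only proper subsets of $J$ occur. Then $J*c_J-e$ is a cycle on $W\cup J$, and we subtract it. In both cases $J$ is replaced by proper subsets, so repetition reduces the cycle to zero.
\end{proof}

Let $\ell$ denote either the rank, on finitely generated abelian groups, or $\log_2$ of the order, on finite abelian groups. Both are nonnegative and additive in short exact sequences.

\begin{lemma}\label{kill}
If $g_1,\dots,g_t$ generate $Q$, and a random subgroup $R$ contains each $g_i$ with probability at least $\rho$, then $\mathbb E\,\ell(Q/R)\le(1-\rho)\ell(Q)$.
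\end{lemma}

\begin{proof}
Let $F_i=\langle g_1,\dots,g_i\rangle$. The group $(F_i+R)/(F_{i-1}+R)$ is a quotient of $F_i/F_{i-1}$, and it is trivial when $g_i\in R$. Apply $\ell$, take expectations, and sum over $i$.
\end{proof}

We can now show that $np^r\ge n^\epsilon$ makes $\N[G]$ acyclic up to dimension nearly $2r$. The plan is to set some vertices aside, and to check that putting them back creates no new homology and destroys all of the old.

\begin{proof}[Proof of Theorem \ref{double}]
Since $r=O(\log n)$, we can fix $0<\eta\le\epsilon/2$ so small that $(1-\eta)^{2r}\ge n^{-\epsilon/2}$. For $0\le a,b\le r$, call a pair $(X,Y)$ of vertex sets \emph{$(a,b)$-large} if
\[
\min\bigl(|X|p^a,\ |Y|p^b\bigr)\ge n^\eta(1-\eta)^{-(a+b)},
\]
and put $d(a,b)=a+b-2-\lfloor\eta b\rfloor$. The pair $(V,V)$ is $(r,r)$-large. The definition leaves room for a loss: if $(X,Y)$ is $(a,b)$-large, $0\le i\le a$, $0\le i'\le b$ and $i+i'\ge1$, then
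\begin{equation}\label{room}
\begin{gathered}
|X'|\ge(1-\eta)p^i|X|\ \text{ and }\ |Y'|\ge(1-\eta)p^{i'}|Y|\\
\text{imply that $(X',Y')$ is $(a-i,b-i')$-large.}
\end{gathered}
\end{equation}

Let $\pi_s$ be the maximum probability that $N(X,Y)$ is not $d(a,b)$-acyclic, over all nonrandom $(a,b)$-large pairs with $a+b\le s$, and let $\pi_{-1}=0$. We prove that for large $n$ and $0\le s\le2r$,
\begin{equation}\label{recursion}
\pi_s\le M(\pi_{s-1}+\delta),\qquad M=e^{C\log^2n},\quad\delta=e^{-cn^\eta},
\end{equation}
with constants $C,c>0$ independent of $s$. This gives $\pi_{2r}\le(2M)^{2r+1}\delta\to0$, and the theorem follows.

Call an event \emph{likely} if it fails with probability at most $\pi_{s-1}+\delta$. Fix an $(a,b)$-large pair with $a+b\le s$. It is enough to deduce that $N(X,Y)$ is $d(a,b)$-acyclic from $n^{O(r)}$ likely events. Put $\theta=\eta/3$. For small enough $c$, the following events fail with probability at most $\delta/2$.
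\begin{itemize}
\item[(i)] A binomial variable with mean at least $n^\eta$ is at least $1-\theta$ times its mean. This is Chernoff's bound.
\item[(ii)] Given $t\le r$ and a set $T$ with $|T|p^t\ge n^\eta$, every set of at most $t$ vertices has a common neighbor in $T$. Here the failure probability is at most $(n+1)^t(1-p^t)^{|T|-t}$.
\end{itemize}

If $a=0$ or $b=0$, then (ii) and Lemma \ref{nerve} suffice. So let $a,b\ge1$ and $k=d(a,b)\ge0$. As $(X,Y)$ is also $(a-1,b)$-large, it is likely that $N(X,Y)$ is $(k-1)$-acyclic. Only $\rH_k$ remains.

By averaging, there is a set $Z\subseteq Y$ with $|Z|=\lfloor\theta|Y|\rfloor$ and $|Z\cap X|\le\theta|X|$. Put
\[
X_0=X\setminus Z,\qquad Y_0=Y\setminus Z,\qquad K=N(X_0,Y_0).
\]
We show that the map $\rH_k(K)\to\rH_k(N(X,Y))$ is both surjective and zero.

\medskip\noindent\emph{Step 1: the map is surjective.}
Restore the vertices of $Z$ to $Y_0$ one at a time, and then restore those of $Z\cap X$ to $X_0$. By \eqref{glue} and \eqref{link}, restoring $z$ attaches a simplex or a cone along a complex of the form
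\[
N(X_0\cap\Gamma(z),Y')\quad\text{or}\quad N(X',Y\cap\Gamma(z)),
\]
where $Y_0\subseteq Y'\subseteq Y-z$ and $X_0\subseteq X'\subseteq X-z$. Expose the edges at $z$. By (i) and \eqref{room}, except with probability $\delta$, the pair shown is $(a-1,b)$-large in the first case and $(a,b-1)$-large in the second. Neither of its sets contains $z$, so its complex depends only on unexposed edges. That complex is therefore likely to be $(k-1)$-acyclic. By Mayer--Vietoris, each attachment is then surjective on $\rH_k$.

\medskip\noindent\emph{Step 2: each $z\in Z$ is nearly a common neighbor of a set of generators.}
Generate the edges from $z$ to $X_0$ in two rounds, writing $X_0\cap\Gamma(z)=W_z\cup S_z$. Each vertex of $X_0$ enters $W_z$ with probability $(1-\theta)p$ and enters $S_z$ with probability $\theta p/(1-(1-\theta)p)\ge\theta p$. All these choices are independent of each other and of $G-Z$.

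We check the hypotheses of Lemma \ref{generate} for $K$, $W=W_z$ and $j=\min(b,\lfloor1/\eta\rfloor)$. For $J\subseteq X_0\setminus W_z$ we have
\[
K_J=N(W_z,Y_0\cap\Gamma(J)).
\]

First fix $J\subseteq X_0$ of size $i\le b$, and expose $W_z$ and the edges of $G-Z$ that meet $J$. The sizes of $W_z$ and $Y_0\cap\Gamma(J)$ are binomial, with means at least $(1-\theta)^2p|X|$ and $(1-\theta)^2p^i|Y|$. Since $(1-\theta)^3\ge1-\eta$, (i) and \eqref{room} show that these sets form an $(a-1,b-i)$-large pair, except with probability $\delta$. If $J\cap W_z=\emptyset$, both sets avoid $J\cup Z$, so $K_J$ depends only on unexposed edges. Thus it is likely that either $J$ meets $W_z$ or $K_J$ is acyclic through dimension
\[
d(a-1,b-i)=k-1-i+\lfloor\eta b\rfloor-\lfloor\eta(b-i)\rfloor.
\]
This is at least $k-1-i$. If $i>j$ it is at least $k-i$, because then $\eta i>1$.

The sets with $|J|>b$ are handled all at once. By (i) and (ii), it is likely that $|W_z|p^{a-1}\ge n^\eta$ and that every set of at most $a-1$ vertices of $Y_0$ has a common neighbor in $W_z$. By Lemma \ref{nerve}, every $K_J$ is then $(a-3)$-acyclic. This is enough, as $k-|J|\le a-3$.

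So we may assume that, for every $z\in Z$, the group $\rH_k(K)$ is generated by cycles that each have at most $j$ vertices outside $W_z$. This property depends only on $G-Z$ and the sets $W_z$. Condition on these, and choose such generators for each $z$.

\medskip\noindent\emph{Step 3: the map is zero.}
List $Z$ as $z_1,z_2,\dots$ and expose the sets $S_{z_t}$ in order. Let $Q_t$ be the image of $\rH_k(K)$ in $\rH_k(N(X_0,Y_0\cup\{z_1,\dots,z_t\}))$, so that $Q_t$ is a quotient of $Q_{t-1}$. Consider one of the generators chosen for $z_t$. Given the past, its vertices outside $W_{z_t}$ all fall in $S_{z_t}$ with probability at least $\rho=(\theta p)^j$. In that case it lies in the simplex on $X_0\cap\Gamma(z_t)$ and vanishes in $Q_t$. Hence Lemma \ref{kill} applies at every step. Moreover
\[
\rho|Z|\ge\theta^{1/\eta}p^b\lfloor\theta|Y|\rfloor=\Omega(n^\eta).
\]

Put $w=\lfloor|Z|/2\rfloor$. The rank of $Q_0$ is at most $n^{k+1}$. By Lemma \ref{kill} for the rank and Markov's inequality, $Q_w$ is finite except with probability $n^{k+1}e^{-\rho w}$.

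If $Q_w$ is finite, then $\log_2|Q_w|\le n^{k+2}$, by a determinant bound that goes back to Kalai \cite{Kalai}. Indeed, $Q_w$ lies in the torsion of the cokernel of a boundary matrix $\partial_{k+1}$. By the Smith normal form, the order of this torsion divides any nonzero minor of largest size. The matrix has at most $n^{k+1}$ rows, and each column has at most $n$ nonzero entries, all $\pm1$. So every minor has absolute value at most $n^{n^{k+1}}$.

Now apply Lemma \ref{kill}, for the logarithm of the order, to the remaining steps. It gives $Q_{|Z|}=0$, except with probability $n^{k+2}e^{-\rho w}$. The two exceptional probabilities sum to at most $\delta$ if $c$ is small enough. Our map factors through $Q_{|Z|}$, so it is zero. This proves \eqref{recursion}.
\end{proof}

It remains to locate the spheres of Theorem \ref{retract} in the random graph, which we do by the second moment method.

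\begin{proof}[Proof of Corollary \ref{sharp}]
Write $L=\log_2n$, and assume $\epsilon<1$. Apply Theorem \ref{double} with $\epsilon/4$ in place of $\epsilon$ and $r=\lfloor(1-\epsilon/4)L\rfloor$. It shows that $\N[G]$ is a.a.\ $\lceil(2-\epsilon)L\rceil$-acyclic. By Theorem \ref{lower} with $i=3$ it is a.a.\ simply connected, so the Hurewicz theorem gives the lower bound.

For the upper bound put $h=\lfloor L-\frac34\log_2L\rfloor$, $m=2h$ and $\lambda=n2^{-h}$, so that $L^{3/4}\le\lambda<2L^{3/4}$. It suffices to show that the hypothesis of Theorem \ref{retract} a.a.\ holds, since then $\rH_{m-2}(\N[G])\ne0$.

Fix two disjoint sets of $\lfloor n/2\rfloor$ vertices. Consider tuples $T=(u_1,\dots,u_m,v_1,\dots,v_m)$ of distinct vertices, with the $u_i$ in the first set and the $v_i$ in the second. Let $C_T$ be the event that $u_i$ is adjacent to $v_j$ exactly when $i\ne j$. Call $T$ \emph{good} if in addition $\Gamma(A)=B$ and $\Gamma(B)=A$. Given $C_T$, each of $A$ and $B$ has $n-3h$ possible unwanted common neighbors, and these involve disjoint sets of edges. So $T$ is good with probability
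\[
q=2^{-m^2}(1-2^{-h})^{2(n-3h)}=(1+o(1))2^{-m^2}e^{-2\lambda}.
\]

Fix $T$ and choose $T'$ uniformly at random. By Chebyshev's inequality, a good tuple a.a.\ exists if $T$ and $T'$ are both good with probability at most $(1+o(1))q^2$. For disjoint tuples, testing only the vertices outside both gives the bound $2^{-2m^2}(1-2^{-h})^{4(n-4m)}=(1+o(1))q^2$.

Suppose instead that the tuples share $s\ge1$ vertices. Then $C_T$ and $C_{T'}$ prescribe at most $s^2/4$ common pairs. For both events to hold, any $u'_i$ and $v'_i$ that both lie in $T$ must have the same index there, since they are nonadjacent. So the positions and values of the shared entries of $T'$ can be chosen in at most $\binom{2m}sm^{\min(s,m)}$ ways, and each choice has probability at most $(3/n)^s$. The contribution of overlapping tuples is therefore at most $2^{-2m^2}\Sigma$, where
\[
\Sigma=\sum_{s=1}^{2m}\binom{2m}s\,m^{\min(s,m)}\left(\frac{3\cdot2^{s/4}}n\right)^s.
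\]
For $s\le3m/2$ we have $2^{s/4}\le n^{3/4}$, and the term is at most $(6m^2n^{-1/4})^s$. For $s>3m/2$ we use $\binom{2m}sm^m\le(4m)^{2s/3}$ and $2^{s/4}\le n/\lambda$. The term is then at most $(3(4m)^{2/3}/\lambda)^s\le2^{-s}\le n^{-2}$ for large $n$. Hence $\Sigma\le n^{-1/4+o(1)}$. Since $e^{4\lambda}=n^{o(1)}$, the contribution is $o(q^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sparsesharp}]
Let $h=k/2+1$. If $\alpha>-1/h$, apply Theorem \ref{double} with $r=h$ and $\epsilon<\min(1/h,1+\alpha h)$.

Now let $-2/(k+1)<\alpha<-1/h$. We use the classical fact that for fixed $m\ge2$ and $pn^{2/(m-1)}\to\infty$, the number of $m$-cliques in $G$ is a.a.\ asymptotic to its mean $\mu$ \cite[Chapter 4]{Bollobas}. Take $m=k+2$, and split each $m$-set into halves $A$ and $B$ in advance. Given that the set is a clique, the probability that $A$ or $B$ has a common neighbor outside it is at most $2np^h=o(1)$. By Markov's inequality, a.a.\ only $o(\mu)$ cliques have such a neighbor. Theorem \ref{retract}, with $v_i=u_i$, applies to any of the others.
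\end{proof}

\section{Connectivity, cliques, and chromatic number}

The chromatic number of $G(n,1/2)$ is a.a.\ asymptotic to $n/(2\log_2n)$ \cite{Bollobas}. So Kahle's conclusion that Theorem \ref{lovasz} is very far from tight for typical graphs stands. What changes is the comparison with cliques. By Corollary \ref{sharp}, the topological bound and the clique number agree to first order. In particular, the sphere carried by a maximal clique of order at most $(2-\epsilon)\log_2n$ is null-homotopic in $\N[G]$.

We do not know which of the two bounds is larger. The clique number is a.a.\ $2\log_2n-2\log_2\log_2n+O(1)$, while the spheres found above have dimension $2\log_2n-\frac32\log_2\log_2n+O(1)$.

\section{Random simplicial complexes and further questions}

For $p=1/2$, the homology of $\N[G]$ a.a.\ begins in dimension $(2+o(1))\log_2n$ and ends before dimension $4\log_2n$. It would be interesting to know whether all of it lies in dimensions $(2+o(1))\log_2n$. For $p=n^\alpha$, Corollary \ref{sparsesharp} identifies $-2/(k+2)$ as the exponent at which $\rH_k$ disappears when $k$ is even. We have not determined this exponent for odd $k$.

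Lemmas \ref{generate} and \ref{kill} make no reference to neighborhoods. They may be useful for other random complexes whose links are again complexes of the same kind, such as the clique complexes studied in \cite{Mehta}.

\end{document}
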